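\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Complete integrability of the pentagram map on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Pm{\mathcal{P}}
\newcommand\Cm{\mathcal{C}}
\newcommand\Bm{\mathcal{B}}
\newcommand\Xm{\mathcal{X}}
\newcommand\Km{\mathcal{K}}
\newcommand\Em{\mathcal{E}}
\newcommand\dv{\operatorname{div}}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\area{\operatorname{area}}
\newcommand\fl[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
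We prove that the pentagram map on twisted $N$-gons in $\Gr(n,mn)$ is completely integrable for all $n\ge1$, $m\ge3$ and $N\ge1$. The map is birational to a translation on a family of finite unions of Jacobians, and it is Liouville integrable for an invariant Poisson structure. A very general orbit is Zariski dense in each Jacobian it visits, so there are no further independent invariants. We then linearize the map on closed polygons, for every $N$ for which it defines a dynamical system on a moduli space of positive dimension.
\end{abstract}

\section{Introduction}

The pentagram map, introduced by Schwartz \cite{Sch}, replaces a planar polygon by the polygon cut out by its shortest diagonals. Its dynamics in the plane is well understood. Ovsienko, Schwartz and Tabachnikov proved Liouville integrability on twisted polygons \cite{OST} and quasi-periodicity on closed ones \cite{OST2}. Soloviev linearized the map on Jacobians in both cases \cite{Sol}, and Weinreich completed the twisted case and extended it to other fields \cite{Wei}.

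Less is known in higher dimensions. Khesin and Soloviev linearized the short-diagonal and dented maps in $\mathbb P^3$ (\cite{KS1}, \cite{KS2}), and the map on corrugated polygons is Liouville integrable \cite{GSTV}. For the short-diagonal map in arbitrary dimension there is a Lax representation (\cite{KS1}, \cite{MB}), and Izosimov found an invariant Poisson structure for which the spectral invariants commute \cite{Iz}. His construction applies to a map attached to any two arithmetic progressions with the same difference. He predicted that all of these maps are Liouville and algebraically integrable.

Felipe and Mar\'\i\ Beffa \cite{FM} defined the pentagram map on twisted $N$-gons in $\Gr(n,mn)$. For $m$ and $N$ coprime they proved that it is invariant under a scaling, and so has a Lax representation with a spectral parameter. For $m=3$, Ovenhouse constructed an invariant non-commutative Poisson structure for which their invariants are in involution (\cite{Ov}, see also \cite{AOS}). Hand and Izosimov \cite{HI} found a Lax form in the projective plane over any stably finite ring, which includes the case $m=3$. They mention quasi-periodicity, and maximality of the family of invariants, as expected properties.

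In this paper we prove these properties for all $n$, $m$ and $N$. Put
\begin{equation}\label{numbers}
b=\begin{cases}n(m+1)& N\text{ odd},\\ 2nm& N\text{ even},\end{cases}
\qquad g=1+\frac{n^2N(m-1)-b}{2}.
\end{equation}
The moduli space of twisted polygons has dimension $2g+b-2$. We show that exactly $g+b-2$ spectral invariants are independent, and that their generic level set is birational to a finite union of Jacobians of dimension $g$. The map (its square, if $N$ is even) acts on each Jacobian by a translation (Theorem \ref{twisted}). It preserves a Poisson structure of rank $2g$ for which the invariants commute (Theorem \ref{liouville}), and every rational invariant is algebraic over the spectral ones (Theorem \ref{dense}). On closed polygons the map linearizes on Jacobians of dimension $g-\binom{mn}2$, whenever $N\ge m+2$ is odd or $N\ge 2m$ is even (Theorem \ref{closed}). This range is sharp. To our knowledge the linearization is new for all $n\ge2$, and also for $n=1$, $m\ge5$. On twisted polygons we treat at the same time the Grassmannian versions of the maps of \cite{Iz}, for all indecomposable pairs of disjoint progressions.

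In section 3 we build polygons from divisors on a curve. We use the description of the map by difference operators from \cite{Iz}. Recovering an operator from a divisor is a classical idea (\cite{vMM}, \cite{Be}), and the use of a toric surface with labelled points at infinity comes from the dimer model (\cite{GK}, \cite{Fo}). We keep the period as a cyclic symmetry of the curve, which makes the construction uniform in $n$, $m$ and $N$. A count of dimensions then shows that it reaches the generic polygon, so we never have to analyze the singularities of a given spectral curve.

Section 4 treats twisted polygons. The Poisson structure is rational, and is defined by separation of variables as in \cite{Sk} (compare \cite{GI}). We do not prove that it agrees with those of \cite{Iz} or \cite{Ov}. Section 5 treats closed polygons. As in \cite{Sol} and \cite{KS1}, they correspond to curves with a multiple point. The main work is to show that enough such curves exist.

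\section{Definitions and notations}

We work over $\CC$. Moduli spaces are considered up to birational equivalence, as quotients of dense invariant open sets. \emph{Very general} means outside a countable union of proper subvarieties.

A \emph{twisted $N$-gon} in $\Gr(n,mn)$ consists of $n$-dimensional subspaces $l_k\subset\CC^{mn}$, $k\in\Z$, and a monodromy $M\in\PGL(mn)$ taking $l_k$ to $l_{k+N}$ for all $k$. It is \emph{closed} if $M=1$, and \emph{regular} if any $m$ consecutive vertices span $\CC^{mn}$. A \emph{lift} is a sequence of $n\times mn$ matrices $V_k$ whose rows span $l_k$, with $V_{k+N}=V_kM$ for some matrix representing the monodromy.

Fix positive integers $p,q,c,d$ with $\gcd(c,d)=1$ such that the progressions
\[
J_+=\{0,d,\dots,pd\},\qquad J_-=\{c,c+d,\dots,c+qd\}
\]
are disjoint. Let $J=J_+\cup J_-$ and $m=\max J$. Following \cite{Iz}, a regular polygon is \emph{$J$-corrugated} if for each $k$ the vertices $l_{k+j}$, $j\in J$, span a space of dimension $(|J|-1)n$. (If we had $\gcd(c,d)>1$, such a polygon would decompose into polygons lying in independent subspaces.) Let $\Pm_N$ be the moduli space of $J$-corrugated twisted $N$-gons under $\PGL(mn)$.

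\begin{definition}
The \emph{pentagram map} $T$ takes $(l_k)$ to the polygon with the same monodromy and with vertices
\begin{equation}\label{T}
\langle l_{k+j}: j\in J_+\rangle\cap\langle l_{k+j}: j\in J_-\rangle .
\end{equation}
\end{definition}

That $T$ is generically defined will be part of what we prove. The map of \cite{FM} is the \emph{short-diagonal case}
\[
c=1,\quad d=2,\quad p=\lfloor m/2\rfloor,\quad q=\lfloor (m-1)/2\rfloor,\qquad m\ge3 .
\]
Here $J=\{0,\dots,m\}$, $p+q=m-1$, and every regular polygon is $J$-corrugated. Throughout, $r=nN$.

\section{The moduli space and its spectral curves}

\subsection{Difference operators}

A lift of a $J$-corrugated polygon satisfies relations
\begin{equation}\label{rel}
(DV)_k:=\sum_{j\in J}a_k^jV_{k+j}=0,
\end{equation}
where the $n\times n$ matrices $a_k^j$ are $N$-periodic in $k$, and $a_k^0$, $a_k^m$ are invertible. By an \emph{operator} we mean any $D$ of this form. By regularity, every linear relation among the rows of the $V_{k+j}$, $j\in J$, is a combination of the rows of (\ref{rel}). Conversely, the kernel of an operator on sequences in $\CC^n$ has dimension $mn$, and a basis of it gives the columns of a lift of a $J$-corrugated twisted polygon.

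Changing the relations and the lift gives the \emph{gauge transformations}
\[
a_k^j\mapsto\alpha_ka_k^j\beta_{k+j}^{-1},\qquad \alpha_k,\beta_k\in\GL(n),\quad k\in\Z/N .
\]
Changing the matrix that represents $M$ amounts to replacing $V_k$ by $s^{-k}V_k$, which gives the \emph{rescalings} $a_k^j\mapsto s^ja_k^j$. Thus $\Pm_N$ is the space of operators modulo gauge transformations and rescalings.

Write $D=D_++D_-$ according to $J=J_+\cup J_-$. Define $r\times r$ matrices $A(x)$, $B(x)$, acting on $N$-periodic sequences $\xi_k\in\CC^n$, by
\begin{equation}\label{AB}
(A\xi)_k=\sum_{i=0}^px^ia_k^{di}\xi_{k+di},\qquad
(B\xi)_k=\sum_{i=0}^qx^ia_k^{c+di}\xi_{k+c+di}.
\end{equation}
On sequences of the form $t^k\xi_k$, the operators $D_+$ and $D_-$ act as $A(t^d)$ and $t^cB(t^d)$. The \emph{spectral polynomial} of $D$ is
\[
P(x,y)=\det K(x,y),\qquad K(x,y)=A(x)+yB(x).
\]
Gauge transformations multiply $P$ by a constant, and rescalings replace it by $P(s^dx,s^cy)$. The rational functions of its coefficients that are unchanged by both are the \emph{spectral invariants}. The monodromy of $D_++wD_-$ has eigenvalue $t^N$ exactly when $P(t^d,wt^c)=0$. So in the short-diagonal case $P=0$ is the Riemann surface of \cite{FM}, up to a monomial substitution.

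\subsection{The spectral curve}

Let $\Delta$ be the trapezoid with vertices $(0,0)$, $(p,0)$, $(q,1)$, $(0,1)$, and let
\[
\Pi=r\Delta,\qquad \Lambda=\{(i,j)\in\Z^2: N\mid di+cj\},\qquad G=\{(\zeta^d,\zeta^c):\zeta^N=1\}.
\]
The group $G\subset(\CC^*)^2$ has order $N$, and $\Lambda$ is the lattice of $G$-invariant monomials. The matrix $K(\zeta^dx,\zeta^cy)$ is conjugate to $K(x,y)$ by $\mathrm{diag}(\zeta^kI_n)$, so $P$ is supported in $\Pi\cap\Lambda$. Its coefficients at the vertices of $\Pi$ are
\begin{equation}\label{vertex}
\pm\prod_{k=0}^{N-1}\det a_k^j,\qquad j=0,\ pd,\ c,\ c+qd .
\end{equation}

Let $S$ be the toric surface of $\Delta$, a Hirzebruch surface ruled by $x$. Its boundary consists of two sections $E_0,E_\infty$ and two fibers $F_0,F_\infty$, which meet at four \emph{corners}, and
\begin{equation}\label{divs}
\dv x=F_0-F_\infty,\qquad \dv y=E_0-E_\infty+(q-p)F_\infty .
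\end{equation}
Polynomials supported in $\Delta$ are the sections of the ample divisor $H=E_\infty+pF_\infty$, and $H^2=p+q$. The group $G$ acts freely on the torus. The order $e_E$ of the stabilizer of a point of a boundary curve $E$, other than a corner, is read off from the coordinate on $E$:
\[
\begin{array}{c|cccc}
E&E_0&E_\infty&F_0&F_\infty\\ \hline
\text{coordinate}&x&x&y&yx^{q-p}\\
h_E=H\cdot E&p&q&1&1\\
e_E&\gcd(N,d)&\gcd(N,d)&\gcd(N,c)&\gcd(N,c+(q-p)d)
\end{array}
\]
By Pick's formula, the numbers of points of $\Lambda$ on the boundary and in the interior of $\Pi$ are
\begin{equation}\label{bg}
b=n\sum_Eh_Ee_E,\qquad g=1+\frac{n^2N(p+q)-b}2 .
\end{equation}
In the short-diagonal case these are the numbers (\ref{numbers}).

\begin{definition}
A curve in $|rH|$ is \emph{admissible} if it is defined by a polynomial supported in $\Pi\cap\Lambda$, is reduced and irreducible, misses the corners, and meets the boundary transversally. We write $\Gamma$ for its normalization, $\pi:\Gamma\to C=\Gamma/G$ for the quotient, and $g_\Gamma$, $g_C$ for the genera.
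\end{definition}

A boundary curve $E$ cuts out a divisor on $\Gamma$, which we also call $E$. It consists of $rh_E$ points, forming $nh_Ee_E$ orbits. The map $\pi$ has ramification index $e_E$ at these points and is unramified off the boundary.

The \emph{type} of a $G$-invariant divisor $Z$ on $\Gamma$ is the list of its multiplicities at the points of each $E$, taken modulo $e_E$. We call $Z$ \emph{balanced} if on each $E$ all residues occur equally often. The number of balanced types is
\[
\nu=\prod_E\frac{(nh_Ee_E)!}{((nh_E)!)^{e_E}} .
\]
Adding a multiple of a boundary curve keeps a divisor balanced.

Let $\Xm(\Gamma)$ be the set of balanced divisors of degree $g_\Gamma-1+r$, modulo divisors of $G$-invariant functions. Put $L(Z)=\{f:\dv f+Z\ge0\}$, and call $Z\in\Xm(\Gamma)$ \emph{nonspecial} if $L(Z-F_\infty)=0$. A function has \emph{weight} $j\in\Z/N$ if pulling it back by $(\zeta^d,\zeta^c)$ multiplies it by $\zeta^j$. Thus $x$ has weight $d$ and $y$ has weight $c$.

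\begin{lemma}\label{sections}
The set $\Xm(\Gamma)$ is a disjoint union of $\nu$ copies of $\mathrm{Pic}^{g_C-1+n}(C)$, and the nonspecial classes are open and dense in it. If $Z$ is nonspecial, then:
\begin{enumerate}
\item each weight space of $L(Z)$ has dimension $n$;
\item $L(Z)$ restricts isomorphically onto the sections of $\mathcal O(Z)$ over any scheme-theoretic fiber of $x$, and in particular has no base points;
\item a basis of $L(Z)$ is independent over $\CC(x)$, and $L(Z+iF_\infty)=\bigoplus_{l=0}^ix^lL(Z)$ for $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an invariant divisor $Z$, let $\fl Z$ be the largest divisor on $C$ with $\pi^*\fl Z\le Z$. The difference $Z-\pi^*\fl Z$ depends only on the type. If $Z$ is balanced, its degree is $\frac12\sum_E rh_E(e_E-1)$, which is half the ramification degree of $\pi$. The Riemann--Hurwitz formula therefore gives, for balanced $Z$ of any degree,
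\begin{equation}\label{floor}
\deg\fl Z-g_C+1=\frac1N(\deg Z-g_\Gamma+1).
\end{equation}
So the map $Z\mapsto(\text{type},\fl Z)$ identifies $\Xm(\Gamma)$ with the stated union.

Since $\gcd(c,d)=1$, there is a monomial $\phi$ of weight one. For any invariant $Z$, the part of weight $j$ in $L(Z)$ is $\phi^j\pi^*L(\fl{Z+j\dv\phi})$. Now let $Z\in\Xm(\Gamma)$. By (\ref{floor}), the divisor $\fl{Z-F_\infty+j\dv\phi}$ has degree $g_C-1$. It differs from $\fl Z$ by a divisor that depends only on $j$ and the type. Hence the special classes of each type form $N$ translates of the theta divisor, and there are none if $g_C=0$.

By (\ref{floor}) and Riemann--Roch on $C$, each weight space of $L(Z)$ has dimension at least $n$. A fiber of $x$ has length $r=nN$ and is equivalent to $F_\infty$, so restriction to it is injective if $Z$ is nonspecial. This proves 1 and 2. Evaluating a relation over $\CC(x)$ on a general fiber shows that the relation is trivial. The sum in 3 is therefore direct. It is the whole space because $\dim L(Z+iF_\infty)\le\dim L(Z-F_\infty)+(i+1)r=(i+1)r$.
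\end{proof}

\subsection{From divisors to polygons}

The pentagram map will correspond to adding the divisor
\[
W=pF_\infty-E_0,
\]
which has degree zero on $\Gamma$. Suppose that $Z$ and $Z+W$ are nonspecial. For $k\in\Z/N$, choose columns $\xi_k$ and $\eta_k$ of $n$ functions, forming bases of the parts of weight $-k$ in $L(Z)$ and $L(Z+W)$. Write $\xi=(\xi_k)$ and $\eta=(\eta_k)$.

\begin{lemma}\label{inverse}
\begin{enumerate}
\item There is a unique operator $D$ with
\begin{equation}\label{eta}
A(x)\xi=\eta=-yB(x)\xi .
\end{equation}
Its spectral polynomial defines the given curve.
\item The operator determines $(Z,\xi,\eta)$ up to the change $(Z-\dv f,f\xi,f\eta)$, with $f$ an invariant function. Changes of the bases correspond to gauge transformations.
\item If $Z+2W$ is also nonspecial, then $T$ is defined at the polygon of $Z$ and takes it to the polygon of $Z+W$.
\end{enumerate}
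\end{lemma}

\begin{proof}
The entries of $\eta$ lie in $L(Z+pF_\infty)$. By (\ref{divs}), those of $\eta/y$ lie in $L(Z+qF_\infty)$. Lemma \ref{sections} gives unique matrix polynomials $A$, $B$, of degrees at most $p$, $q$, satisfying (\ref{eta}). Comparing weights shows that they have the form (\ref{AB}). The entries of $\eta$ are independent over $\CC(x)$, so $\det K(x,0)=\det A\ne0$. Since $K\xi=0$, the nonzero section $\det K$ of $rH$ vanishes on our curve, and so it is an equation of that curve. The curve misses the corners, so the coefficients (\ref{vertex}) are nonzero, and $a_k^0$, $a_k^m$ are invertible. This proves 1.

As $\det K$ vanishes to first order along the curve, $K$ has corank one at its general point. So $\xi$ is determined up to a rational factor $f$, which must have weight zero. In turn $\xi$ determines $\eta$, and it determines $Z$ because $L(Z)$ has no base points. Replacing $\xi_k$, $\eta_k$ by $\beta_k\xi_k$, $\alpha_k\eta_k$ replaces $a_k^j$ by $\alpha_ka_k^j\beta_{k+j}^{-1}$. This proves 2.

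For 3, let $D'$ be the operator of $Z+W$, built with $\eta$ as its first basis. Then
\[
0=(A'+yB')\eta=y(B'A-A'B)\xi .
\]
Independence over $\CC(x)$ gives $B'A=A'B$, that is, $D'_-D_+=D'_+D_-$. (This is the refactorization relation of \cite{Iz}.) It follows that $D'D_+=D'_+D$, so $D_+$ maps $\ker D$ to $\ker D'$.

The kernel of this map is $\ker D_+\cap\ker D_-$, which is finite dimensional and invariant under the shift by $N$. If it were nonzero it would contain a sequence $t^kv_k$ with $v\ne0$ periodic. Then $\det K(t^d,y)$ would vanish for all $y$, and the irreducible curve would contain a fiber of $x$, which is impossible. So the map is an isomorphism.

Let $V$ be a lift with $DV=0$. We have shown that $D_+V$ is a lift of a regular polygon with operator $D'$, and it has the same monodromy as $V$. The rows of $(D_+V)_k=-(D_-V)_k$ lie in the intersection (\ref{T}). They span it, because a vector in the intersection gives a relation among the rows of the $V_{k+j}$, $j\in J$, and all such relations come from (\ref{rel}).
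\end{proof}

We will apply the next lemma once to twisted polygons and once to closed ones.

\begin{lemma}\label{count}
Let a smooth irreducible variety $\Bm$ parametrize distinct admissible curves, whose normalizations form a smooth family, and let $\Xm\to\Bm$ have fibers $\Xm(\Gamma)$. Let $\Km$ be an irreducible gauge invariant variety of operators that contains all those obtained from $\Xm$ by Lemma \ref{inverse}. If
\[
\dim\Km=\dim\Bm+g_C+2n^2N-1,
\]
then $\Xm$ is irreducible and birational to $\Km$ modulo gauge, and $T$ corresponds to $Z\mapsto Z+W$.
\end{lemma}

\begin{proof}
The balanced types form a finite \'etale cover of $\Bm$, and $\Xm$ is a relative Picard variety over this cover. Let $\Xm^\circ$ be the dense open set where $Z$, $Z+W$ and $Z+2W$ are nonspecial. A universal line bundle exists \'etale locally. Over $\Xm^\circ$ the weight spaces of sections have constant dimension, so they form vector bundles, and the construction of Lemma \ref{inverse} is algebraic.

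The data $(\Gamma,Z,\xi,\eta)$, up to the change in part 2 of that lemma, form a principal bundle over $\Xm^\circ$ with group $\GL(n)^{2N}/\CC^*$. This bundle has pure dimension $\dim\Km$, and it maps injectively and equivariantly to $\Km$. Each component therefore has dense image. By injectivity there is only one component, and the map is birational. The gauge orbits in its image correspond to the points of $\Xm^\circ$. The last assertion is part 3 of Lemma \ref{inverse}.
\end{proof}

\section{The pentagram map on twisted polygons}

\subsection{Linearization of the map}

In this section $\Bm$ is the set of smooth admissible curves whose coefficients in $\Pi\cap\Lambda$ are all nonzero. The four vertex monomials have no common zero on $S$, and ample divisors are connected. So by Bertini's theorem $\Bm$ is a dense open subset of a projective space of dimension $g+b-1$. For $\Gamma\in\Bm$, the adjunction and Riemann--Hurwitz formulas give
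\[
r^2(p+q)-r(p+q+2)=2g_\Gamma-2=N(2g_C-2)+Nb-r(p+q+2).
\]
Hence $g_C=g$.

A rescaling multiplies the coefficient of $x^iy^j$ by $z^{(di+cj)/N}$, where $z=s^N$. The differences of the points of $\Pi\cap\Lambda$ generate $\Lambda$, since a lattice polygon contains a unimodular triangle. Moreover $(di+cj)/N$ maps $\Lambda$ onto $\Z$. So some Laurent monomial of degree zero in the coefficients is multiplied exactly by $z$. The subset $\Bm_1\subset\Bm$ where it equals $1$ meets each rescaling orbit once. It has dimension $g+b-2$, and its function field is the field of spectral invariants.

Let $e$ be the least common multiple of $e_{E_0}$ and $e_{F_\infty}$.

\begin{theorem}\label{twisted}
For all $n,N\ge1$, the space $\Pm_N$ is birational to the restriction of $\Xm$ to $\Bm_1$, and $T$ corresponds to $Z\mapsto Z+W$. In particular $T$ is birational, and exactly $g+b-2$ spectral invariants are independent on $\Pm_N$. Their generic level set is birational to $\nu$ disjoint copies of $\Jac(C)$, of dimension $g$, and $T^e$ acts on each copy as a translation.
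\end{theorem}

\begin{proof}
The space of all operators is irreducible of dimension $(p+q+2)n^2N$. By (\ref{bg}) this equals $(g+b-1)+g+2n^2N-1$, so Lemma \ref{count} applies. Rescaling an operator corresponds to pulling back $(\Gamma,Z)$ by the automorphism $(s^dx,s^cy)$ of $S$. This commutes with adding $W$, and it acts trivially on $\Xm$ if $s^N=1$. The quotient of $\Xm$ by rescalings is therefore its restriction to $\Bm_1$. Finally, $eW$ is the pullback of a divisor of degree zero on $C$.
\end{proof}

\begin{example}
In the short-diagonal case $e=\nu=1$ for odd $N$, while $e=2$ and $\nu=\binom{2np}{np}\binom{2nq}{nq}$ for even $N$. For $n=1$, $m=3$ we get $g=N-1$ or $N-2$, as in \cite{Sol}. For $n=1$, $m=4$ we get $g=3(N-1)/2$ or $3N/2-3$, as in \cite{KS1}. On $\Gr(2,6)$ we get $g=4N-3$ or $4N-5$.
\end{example}

\begin{remark}\label{real}
The map and its invariants are defined over the reals. Complex conjugation on a generic real level set extends to $\Xm(\Gamma)$, because a birational map between abelian varieties is an isomorphism. Its fixed set is a finite union of real tori of dimension $g$, and a power of $T$ translates each of them. So the motion of a generic real polygon is quasi-periodic, as long as it is defined.
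\end{remark}

\subsection{An invariant Poisson structure}

Normalize $P(0,0)=1$ and write
\[
P=P_\partial+\sum_{\alpha=1}^gI_\alpha\chi_\alpha,
\]
where the $\chi_\alpha$ are the monomials of $\Lambda$ interior to $\Pi$, and $P_\partial$ is supported on the boundary of $\Pi$. The boundary points of $\Gamma$ depend only on $P_\partial$. A \emph{leaf} is a subset of $\Xm$ on which $P_\partial$ and the type are fixed. It has dimension $2g$.

Given a leaf, choose an invariant divisor $Z_0$ of its type, supported at the boundary points, with $\deg\fl{Z_0}=n-1$. By Jacobi inversion, a generic point of the leaf is written uniquely as
\[
Z=Z_0+\pi^*(z_1+\dots+z_g),\qquad z_i\in C\cap\bigl((\CC^*)^2/G\bigr).
\]
The $\chi_\alpha$ are linearly independent on $\Gamma$, since no nonzero multiple of $P$ is supported in the interior of $\Pi$. So generically the equations $P(z_i)=0$ determine the $I_\alpha$, and the $z_i$ identify the leaf birationally with $\mathrm{Sym}^g((\CC^*)^2/G)$. We obtain a rational symplectic form
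\[
\Omega=\sum_{i=1}^gz_i^*\omega,\qquad \omega=\frac{dx}x\wedge\frac{dy}y .
\]

\begin{lemma}\label{residue}
The form $\Omega$ does not depend on $Z_0$.
\end{lemma}

\begin{proof}
Let $Z_0'$ be another choice, with points $z_i'$ and form $\Omega'$. It suffices to compare the forms on any small two-dimensional polydisc through a generic point of the leaf. Let $\lambda=(\lambda_1,\lambda_2)$ be coordinates on it, and let $\tilde\omega$ be the pullback of $\omega$ to the total space of the family $\Gamma_\lambda$.

Near a boundary point, take coordinates $(\sigma,\tau)$ on $S$ in which the boundary is $\sigma=0$ and $\omega=\pm d\sigma\wedge d\tau/\sigma\tau$. The curves are graphs $\tau=\tau_0+\sigma\varphi(\sigma,\lambda)$, with $\tau_0\neq0$ independent of $\lambda$. Hence $\tilde\omega=\pm d\sigma\wedge d\varphi/\tau$. So $\tilde\omega$ is holomorphic everywhere, and its restriction to each boundary section is zero.

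After shrinking the polydisc, there is a meromorphic function $f$ on the total space with divisor
\[
Z_0-Z_0'+\pi^*\sum z_i-\pi^*\sum z_i',
\]
a combination of disjoint sections. Write $d\log f\wedge\tilde\omega=\theta\wedge d\lambda_1\wedge d\lambda_2$. This defines a meromorphic one-form $\theta$ on each $\Gamma_\lambda$, with poles only on those sections. If $f$ has order $k$ along a section, then $(\operatorname{res}\theta)\,d\lambda_1\wedge d\lambda_2$ is $k$ times the restriction of $\tilde\omega$ to that section. The boundary sections contribute nothing, and each $z_i$ or $z_i'$ has $N$ preimages. The residue theorem gives $N(\Omega-\Omega')=0$.
\end{proof}

\begin{theorem}\label{liouville}
The space $\Pm_N$, of dimension $2g+b-2$, carries a rational $T$-invariant Poisson structure of rank $2g$. The spectral invariants are in involution, and they provide $b-2$ independent Casimirs and $g$ further independent integrals. Thus $T$ is Liouville integrable.
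\end{theorem}

\begin{proof}
Pass to a finite cover of the space of polynomials $P_\partial$ on which the boundary points are labelled. There $Z_0$ can be chosen once for each type, and the part of $\Xm$ of that type becomes birational to the product of the cover with $\mathrm{Sym}^g((\CC^*)^2/G)$. Give this product the Poisson structure that is zero on the first factor and $\Omega^{-1}$ on the second. By Lemma \ref{residue} it does not depend on the choices, so it descends to $\Xm$.

The map $T$ takes leaves to leaves. In the charts given by $Z_0$ and $Z_0+W$ it is the identity, so it is Poisson. Rescalings take leaves to leaves and preserve $\omega$, so they are Poisson too. Since $\omega$ restricts to zero on a curve, the $g$-dimensional fibers of $\Xm\to\Bm$ are Lagrangian in the leaves. Hence all functions on $\Bm$ commute.

The bracket restricts to the functions invariant under rescaling, and so it defines a Poisson structure on $\Pm_N$. The coefficient of $x^{rp}$ is a Casimir, and rescaling multiplies it by $z^{npd}$. So the rescaling orbits are not tangent to the leaves, and the rank on the quotient is still $2g$. The $b-1$ free coefficients of $P_\partial$ give $b-2$ independent Casimirs on the quotient. Theorem \ref{twisted} supplies the other $g$ integrals.
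\end{proof}

\subsection{Density of the orbits}

It remains to rule out invariants other than the spectral ones. Let $\CC[\Lambda]$ be the ring of $G$-invariant Laurent polynomials.

\begin{lemma}\label{codim}
Let $g\ge1$. Among the polynomials supported in $\Pi\cap\Lambda$, those that are reducible in $\CC[\Lambda]$ or vanish on a boundary curve of $S$ form a set of codimension at least two.
\end{lemma}

\begin{proof}
We may discard the polynomials with two vanishing vertex coefficients, and these include the ones that vanish on a boundary curve. The Newton polygon $\Pi'$ of a remaining polynomial is two-dimensional. It is either $\Pi$ or, in codimension one, the convex hull of $\Pi\cap\Lambda$ with one vertex removed.

A factorization gives one of finitely many decompositions $\Pi'=\Pi_1+\Pi_2$ (up to translation) in which neither summand is a point. Let $\ell$ count points of $\Lambda$, and normalize area so that $\Lambda$ has covolume one. Among the polynomials with polygon $\Pi'$, the products have codimension at least
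\[
\delta=\ell(\Pi')-\ell(\Pi_1)-\ell(\Pi_2)+1=\area\Pi'-\area\Pi_1-\area\Pi_2 .
\]
Here we used Pick's formula and the additivity of the lattice perimeter. So $\delta$ is a positive integer, and we only need to exclude $\Pi'=\Pi$ with $\delta=1$.

If a summand is a segment, then $\delta$ is its lattice length times the lattice width of $\Pi$ across it, and so $\Pi$ has width one. Otherwise the Brunn--Minkowski inequality $\delta^2\ge4\area\Pi_1\area\Pi_2$ forces both summands to be unimodular triangles. Then $\Pi$ has area $2$ and six boundary points. In both cases $g=0$.
\end{proof}

We will also use a theorem of Ciliberto and van der Geer \cite[Theorem 1.1]{CG}, in the following special case. Consider a base point free linear system on a smooth projective surface with $H^1(\mathcal O)=0$, which maps the surface birationally onto its image and whose general member has positive genus. Then the Jacobian of a very general member has endomorphism ring $\Z$, and in particular is simple.

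\begin{theorem}\label{dense}
The $T^e$-orbit of a very general point of $\Pm_N$ is Zariski dense in the copy of $\Jac(C)$ that contains it. Every $T$-invariant rational function on $\Pm_N$ is algebraic over the field of spectral invariants.
\end{theorem}

\begin{proof}
We may assume $g\ge1$. On a toric resolution of $S/G$, the monomials of $\Pi\cap\Lambda$ span a base point free system that embeds the torus. Its general member is $C$. So $\Jac(C)$ is simple for very general $\Gamma$, and for the first claim it suffices to show that the translation has infinite order for very general $\Gamma$.

If not, there is $k>0$ such that $kW$ is the divisor of an invariant function on every $\Gamma\in\Bm$. Take a general pencil of polynomials supported in $\Pi\cap\Lambda$. By Lemma \ref{codim} each of its members is reduced, and $G$ permutes its components transitively. The generic member has function field $\CC(S)$, and by semicontinuity $kW$ is the divisor of an invariant function on it. So there is $f\in\CC(S)^G$ such that $\dv f-kW$, as a divisor on $S$, is supported on finitely many members. Being invariant, it is a combination of whole members. Hence $kW$ is linearly equivalent to a multiple of $H$. This is impossible, because $W\cdot H=0$, $H^2>0$ and $W\cdot F_0=-1$.

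An invariant rational function is now constant on each component of a very general fiber over $\Bm_1$, and so it is algebraic over $\CC(\Bm_1)$.
\end{proof}

\section{The pentagram map on closed polygons}

\subsection{Spectral curves of closed polygons}

From now on we are in the short-diagonal case. Let $\Cm_N$ be the moduli space of regular closed $N$-gons in $\Gr(n,mn)$. If $N\le m+1$ it has at most one point.

Suppose that $N$ is even and $N<2m$. The even vertices and the odd vertices span two subspaces of dimension at most $nN/2$, whose sum is $\CC^{mn}$. Every space (\ref{T}) lies in their intersection, which has dimension at most $n(N-m)<mn$. So the image of a closed polygon is never regular, and $T$ is not a self-map of $\Cm_N$. The cases that remain are
\begin{equation}\label{range}
N\ge m+2\ \text{ odd},\qquad\text{or}\qquad N\ge2m\ \text{ even},
\end{equation}
and we assume (\ref{range}) from here on. Put
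\[
\rho=N(m-1)-m^2,\qquad \kappa=\frac bn-m,\qquad g'=g-\binom{mn}2=1+\frac{n^2\rho-n\kappa}2 .
\]
Then $\rho\ge m-2\ge1$, while $\kappa=1$ for odd $N$ and $\kappa=m$ for even $N$.

Let $Y$ be obtained from a toric resolution of $S/G$ by blowing up the image of $(1,1)$. Let $\Em$ be the exceptional curve of this blow-up and $\partial$ the toric boundary, so that $-K_Y=\partial-\Em$. We first find one good curve on $Y$. It comes from a scalar operator with constant coefficients.

\begin{lemma}\label{R}
There is a reduced irreducible curve $R\subset Y$, disjoint from the preimages of the corners, with
\[
R^2=\rho,\qquad -K_Y\cdot R=\kappa,\qquad R\cdot\Em=m .
\]
The corresponding curve in $S$ is defined by an invariant polynomial with Newton polygon $N\Delta$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\exp(2\pi i/N)$ and $\Sigma=\{1,\varepsilon,\dots,\varepsilon^{m-1}\}$, and write
\[
\prod_{\zeta\in\Sigma}(t-\zeta)=u(t^2)+t\,v(t^2).
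\]
Since $m<N$, the sums $\sum\zeta$ and $\sum\zeta^{-1}$ over $\Sigma$ are nonzero. So $u$, $v$ have degrees exactly $p$, $q$, and nonzero constant terms. A common root $t^2$ of $u$ and $v$ would put both $t$ and $-t$ in $\Sigma$, which (\ref{range}) excludes. Thus
\[
\Gamma_0=\{u(x)+yv(x)=0\}\in|H|
\]
is smooth and irreducible, and it misses the corners.

A point $(\zeta^2,\zeta)$ of $G$ lies on $\Gamma_0$ exactly when $\zeta\in\Sigma$. No nontrivial rotation preserves $\Sigma$, so the $N$ translates of $\Gamma_0$ by $G$ are distinct. Exactly $m$ of them pass through $(1,1)$. The product of their equations is invariant and has Newton polygon $N\Delta$. Therefore the image of $\Gamma_0$ in $S/G$ has multiplicity $m$ at the image of $(1,1)$, self-intersection $NH^2=N(m-1)$, and intersection number $b/n$ with the boundary. Let $R$ be its strict transform.
\end{proof}

\begin{lemma}\label{family}
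There is a family $\Bm'$ of distinct admissible curves, open in a projective space of dimension $(n^2\rho+n\kappa)/2$, whose only singularities are ordinary points of multiplicity $mn$ at the $N$ points of $G$. Their normalizations form a smooth family, and $g_C=g'$.
\end{lemma}

\begin{proof}
We study the system $|nR|$ on the rational surface $Y$. The arithmetic genus $a$ of $R$ satisfies $2a-2=\rho-\kappa$. For $j\ge1$ the bundle $\mathcal O_R(jR)$ has degree $j\rho>2a-2$, so its $H^1$ vanishes. Starting from $H^1(Y,\mathcal O)=0$, induction on $j$ shows that $H^1(Y,\mathcal O(jR))=0$ and that every section of $\mathcal O_R(jR)$ extends to $Y$. Hence
\[
\dim|nR|=\sum_{j=1}^n(j\rho+1-a)=\frac{n^2\rho+n\kappa}2 .
\]

Suppose that $o$ is a base point of $|nR|$. Then $o\in R$, and $o$ is a base point of $\mathcal L=\mathcal O_R(nR)$. If $\mathfrak m_o$ is its ideal sheaf on $R$, then $H^1(\mathcal L\otimes\mathfrak m_o)\ne0$. By duality there is a nonzero, hence injective, map $\mathcal L\otimes\mathfrak m_o\to\omega_R$ to the dualizing sheaf. Since $\deg\mathcal L\ge2a-1$, comparing Euler characteristics shows that this map is an isomorphism. So $o$ is a smooth point of $R$ and $\mathcal L=\omega_R(o)$. Also $a\ge1$, because $2a-1=n\rho>0$.

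Some section of $\omega_R$ does not vanish at $o$, since otherwise $h^0(\mathcal O_R(o))=2$ and $R\cong\mathbb P^1$. Hence some member of $|nR|$ meets $R$ transversally at $o$. Moreover $n\rho=2a-1\le\rho$ forces $n=1$, so $R$ is itself a member. Thus base points are isolated, and at each of them the general member is smooth with a varying tangent.

By Bertini's theorem, a general $C\in|nR|$ is therefore smooth and transverse to $\Em$ and to the boundary. It misses the preimages of the corners because $nR$ does. It is connected because $R$ is nef with $R^2>0$. By adjunction its genus is $g'$.

Let $\Gamma$ be the preimage of $C$ in the blow-up of $S$ at the points of $G$. The quotient map is \'etale off the boundary. At a boundary point other than a corner it has the local form $(\sigma,\tau)\mapsto(\sigma^{e_E},\tau)$. So $\Gamma$ is smooth, and it is transverse to the boundary and to the exceptional curves. Its components are disjoint and are permuted transitively by $G$. As $\Gamma^2=NC^2>0$, each has positive self-intersection, and by the Hodge index theorem there is only one.

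The image of $\Gamma$ in $S$ lies in $|rH|$. Its equation is the $n$th power of the polynomial in Lemma \ref{R}, multiplied by a function on $Y$ with divisor $C-nR$, and so it is invariant. The image is thus admissible, with normalization $\Gamma$. It has $C\cdot\Em=mn$ smooth branches with distinct tangents at each point of $G$, and no other singularities. We take for $\Bm'$ the open set of these $C$ in $|nR|$.
\end{proof}

\subsection{Linearization of the map}

We can now prove our last theorem.

\begin{theorem}\label{closed}
Let $n\ge1$, $m\ge3$, and let $N$ satisfy (\ref{range}). Then $\Cm_N$ is birational to the family $\Xm\to\Bm'$, and $T$ corresponds to $Z\mapsto Z+W$. In particular $T$ is a birational self-map of $\Cm_N$, and the coefficients of the spectral polynomial, normalized by $P(0,0)=1$, give exactly $g'+n\kappa-1$ independent invariants.

If $N$ is odd, their generic level set is birational to a Jacobian of dimension $g'=g-\binom{mn}2$, on which $T$ is a translation. If $N$ is even, it is birational to $\binom{2np}{np}\binom{2nq}{nq}$ copies of such a Jacobian, and $T^2$ is a translation on each of them.
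\end{theorem}

\begin{proof}
Let $\Km$ be the variety of operators all of whose solutions are $N$-periodic, so that $\Cm_N$ is $\Km$ modulo gauge. The periodic lifts of regular closed polygons form an open subset of a vector space of dimension $mn^2N$. A lift determines its operator up to the free left action of $\GL(n)^N$, and the operator determines the lift up to the free action of $\GL(mn)$. So $\Km$ is irreducible, and
\[
\dim\Km=(m+1)n^2N-m^2n^2=n^2\rho+2n^2N=\dim\Bm'+g'+2n^2N-1 .
\]

Let $D$ be obtained by Lemma \ref{inverse} from a curve of $\Bm'$. The $mn$ points of $\Gamma$ above $(1,1)$ lie in one fiber of $x$. By part 2 of Lemma \ref{sections}, the values of $\xi$ at these points, in local trivializations of $\mathcal O(Z)$, are linearly independent vectors of $\CC^r$. They lie in the kernel of $K(1,1)$, which is the space of periodic solutions of $D$. Since $\dim\ker D=mn$, all solutions are periodic, and $D\in\Km$.

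Lemma \ref{count} now gives the first statement. The rest follows from Lemma \ref{sections}, the equality $\dim\Bm'=g'+n\kappa-1$, and the fact that $\gcd(N,2)W$ is the pullback of a divisor on $C$.
\end{proof}

As in Remark \ref{real}, it follows that generic real closed polygons move quasi-periodically, on tori of dimension $g'$.

\end{document}
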